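\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Free products of Mordell-Weil groups]
{Free products of Mordell-Weil groups - a short proof of a theorem of K. Oguiso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J50, 14J42, 14J28, 20E06}

\begin{abstract}
Oguiso proved that the Mordell-Weil groups of finitely many different abelian fibrations of a hyperk\"ahler manifold have finite index subgroups generating their free product. We give a short proof: a relation would make a sum of vectors in the positive cone equal to zero. The subgroups are given by an explicit congruence condition.
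\end{abstract}

\maketitle

\section{Introduction - Background and statements}

We work with normal projective varieties over $\mathbf C$. This note gives a short proof of Theorem (\ref{main}), which is due to Oguiso.

By a {\it hyperk\"ahler manifold} we mean a simply-connected projective manifold $M$ whose holomorphic $2$-forms are the multiples of one symplectic form. An {\it abelian fibration} of $M$ is a surjective morphism $\varphi : M \to B$ whose generic fiber $M_{\eta}$ is an abelian variety of positive dimension over $\mathbf C(B)$. On a K3 surface it is also called a {\it Jacobian fibration}. Two fibrations are the same if they differ by an isomorphism of the bases. The {\it Mordell-Weil group} ${\rm MW}(\varphi) := M_{\eta}(\mathbf C(B))$ acts on $M_{\eta}$ by translations, and so embeds in the group ${\rm Bir}\, M$ of birational self-maps. Using the Tits alternative [Ti], Oguiso obtained:

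\begin{theorem}[{[Og1, Theorem 1.2]}] \label{tits}
If $M$ has two different abelian fibrations $\varphi_{1}$, $\varphi_{2}$ of positive Mordell-Weil rank, then ${\rm Bir}\, M$ contains $\mathbf Z * \mathbf Z$.
\end{theorem}

This led to the following question of [Og3], whose first part is Campana's.

\begin{question} \label{question}
In this situation, is $\langle f_{1}, f_{2} \rangle = \langle f_{1} \rangle * \langle f_{2} \rangle$ for some elements $f_{i} \in {\rm MW}(\varphi_{i})$ of infinite order? Is it so for all such elements?
\end{question}

\begin{definition}[{[Og3]}]
Subgroups $G_{1}, \dots, G_{s}$ of a group $G$ have {\it essentially no relation} if the natural map $H_{1} * \cdots * H_{s} \to G$ is injective for some finite index subgroups $H_{i} < G_{i}$.
\end{definition}

Oguiso settled both parts of Question (\ref{question}) as follows.

\begin{theorem}[{[Og3, Theorem 1.5]}] \label{main}
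(1) The Mordell-Weil groups of pairwise different abelian fibrations $\varphi_{1}, \dots, \varphi_{s}$ of a hyperk\"ahler manifold $M$, of ranks $r_{1}, \dots, r_{s} > 0$, have essentially no relation in ${\rm Bir}\, M$. More precisely, suitable finite index subgroups $H_{i} < {\rm MW}(\varphi_{i})$ satisfy
$$\langle H_{1}, \dots, H_{s} \rangle = H_{1} * \cdots * H_{s} \simeq \mathbf Z^{r_{1}} * \cdots * \mathbf Z^{r_{s}}.$$
In particular, any elements $g_{i} \in {\rm MW}(\varphi_{i})$ of infinite order have positive powers $g_{1}^{m_{1}}, \dots, g_{s}^{m_{s}}$ which freely generate a free group of rank $s$.

(2) Some K3 surface $S$ has two different Jacobian fibrations $\varphi_{i} : S \to \mathbf P^{1}$ and elements $f_{i} \in {\rm MW}(\varphi_{i}) < {\rm Aut}\, S$ of infinite order ($i = 1, 2$) such that $\langle f_{1}, f_{2} \rangle \simeq \mathbf Z/2 * \mathbf Z/3$, and hence $\langle f_{1}, f_{2} \rangle \neq \langle f_{1} \rangle * \langle f_{2} \rangle$, while
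$$\langle f_{1}^{n}, f_{2}^{n} \rangle = \langle f_{1}^{n} \rangle * \langle f_{2}^{n} \rangle \simeq \mathbf Z * \mathbf Z \quad \text{for every } n \ge 2.$$
\end{theorem}

The proof of (1) in [Og3] follows a suggestion of Cantat and works on the sphere of isotropic rays of the N\'eron-Severi space. It identifies the punctured sphere with an affine space. A matrix normal form and Kronecker's theorem show that a finite index subgroup of a Mordell-Weil group acts there by translations, and this action is shown to be faithful and discrete. A compactness argument then sets up the ping-pong lemma ([Ti], [Ha]). One can abbreviate this by quoting the dynamics at infinity of discrete groups of hyperbolic isometries, but the dynamical step is then cited rather than removed.

The proof below needs none of these steps, nor Matsushita's theorem [Ma] on the base of a fibration. We check by direct expansion that two kinds of vectors lie in the positive cone. A relation would produce images of such vectors with sum zero, which is impossible. The same observation gives the free products in (2). It also makes (1) effective: if $h$ is an ample class and $e_{i}$ is the pull-back of an ample class by $\varphi_{i}$, then any torsion-free subgroups fixing $h$ modulo $6 \max_{i}\, (h, e_{i})$ generate their free product (Proposition (\ref{explicit})).

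Several ingredients are borrowed. The use of the classes $e_{i}$ and the example in (2) are Oguiso's. Passing to a congruence subgroup to exclude elements of small displacement is a standard device. The freeness of the matrix groups in (2) goes back to Sanov [Sa] and Brenner [Br]. Our criterion for free products is a linear relative of Klein's ping-pong lemma (Remark (\ref{pingpong})); see [DGK] for general combination theorems for groups preserving convex cones.

Sections 2 and 3 treat the two parts of Theorem (\ref{main}). In Section 4 we deduce the other result of [Og3]:

\begin{theorem}[{[Og3, Theorem 1.6]}] \label{k3}
Some K3 surface has an automorphism group containing, for every $s \ge 1$, the free product of $s$ copies of $\mathbf Z^{18}$.
\end{theorem}

\section{Proof of Theorem (1.4)(1)}

{\bf 1.} We begin with the criterion. The action in it need not be faithful.

\begin{theorem} \label{criterion}
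Let a group $G$ act linearly on a real vector space $V$, and let $C \subset V$ be a $G$-stable subset with $C + C \subset C$ and $0 \notin C$. Let $H_{1}, \dots, H_{s}$ be subgroups of $G$, let $v_{i} \in V$ be fixed by $H_{i}$, and let $h \in V$. Assume that
\begin{itemize}
\item[(a)] $v_{i} + v_{j} - 2h \in C \cup \{0\}$ for all $i \neq j$;
\item[(b)] $h + gh - 2v_{i} \in C$ for all $i$ and all $g \in H_{i} \setminus \{1\}$.
\end{itemize}
Then $\langle H_{1}, \dots, H_{s} \rangle = H_{1} * \cdots * H_{s}$.
\end{theorem}

\begin{proof}
Suppose not, and take a shortest non-trivial reduced word $g_{1} \cdots g_{m}$, with $g_{k} \in H_{i_{k}} \setminus \{1\}$, in the kernel of $H_{1} * \cdots * H_{s} \to G$. Then $m \ge 2$. Also $i_{m} \neq i_{1}$, since otherwise conjugation by $g_{m}$ would shorten the word. Thus $i_{k} \neq i_{k+1}$ for all $k$ modulo $m$.

Put $p_{k} := g_{1} \cdots g_{k} \in G$. As $p_{0} = p_{m} = 1$, this index can also be read modulo $m$. Set
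$$h_{k} := p_{k}h, \qquad u_{k} := p_{k}v_{i_{k}} = p_{k-1}v_{i_{k}}.$$
Apply $p_{k}$ to (a) for the pair $(i_{k}, i_{k+1})$, and $p_{k-1}$ to (b) for $g_{k}$. We obtain
$$u_{k} + u_{k+1} - 2h_{k} \in C \cup \{0\}, \qquad h_{k-1} + h_{k} - 2u_{k} \in C.$$
The sum of these $2m$ vectors therefore lies in $C$. But this sum is $0$.
\end{proof}

\begin{remark} \label{pingpong}
In the set of linear forms $\ell$ which are positive on $C$, the subsets $\{\ell(v_{i}) < \ell(h)\}$ play ping-pong by (a) and (b). The summation makes it unnecessary to introduce them.
\end{remark}

{\bf 2.} Here we collect the standard facts we need on a hyperk\"ahler manifold $M$. Fix an ample class $h \in NS(M)$.

{\bf (A)} We quote the following from [GHJ, Part III]. The group ${\rm Pic}\, M = NS(M)$ is a lattice of signature $(1, \rho(M) - 1)$ under the integral Beauville form $(\ ,\ )$. Ample classes have positive square. If $\dim M = 2n$, the intersection number $x^{2n}$ is a fixed positive multiple of $(x, x)^{n}$. Each $g \in {\rm Bir}\, M$ is an isomorphism in codimension one, and $gx := (g^{-1})^{*}x$ defines an action on $NS(M)$ by isometries.

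The vectors of positive square in $NS(M)_{\mathbf R}$ form two opposite convex cones. Let $\mathcal C$ be the one containing the ample classes. Because of the signature, a non-zero vector orthogonal to an element of $\mathcal C$ has negative square. Likewise, two non-zero vectors in $\overline{\mathcal C}$ have positive product unless they are isotropic and proportional. Hence, for any non-zero $e \in \overline{\mathcal C}$,
\begin{equation*}
\mathcal C = \{x \mid (x, x) > 0,\ (x, e) > 0\}. \tag{$*$}
\end{equation*}

{\bf (B)} {\it The stabilizer of $h$ in ${\rm Bir}\, M$ is finite.} Indeed, embed $M$ by the complete linear system of a very ample multiple of $h$. An element fixing $h$ preserves this system, so it is induced by a projective transformation preserving $M$. The automorphisms so induced form a linear algebraic group, which is finite since $H^{0}(M, T_{M}) \simeq H^{0}(M, \Omega_{M}^{1}) = 0$.

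{\bf (C)} Let $\varphi : M \to B$ be an abelian fibration, and let $e \in NS(M)$ be the pull-back of an ample line bundle. Since $M$ is not an abelian variety, $0 < \dim B < \dim M$. So $e$ is nef and non-zero, and $e^{2n} = 0$. Thus
$$e \in \overline{\mathcal C} \setminus \{0\}, \qquad (e, e) = 0.$$
Each $g \in {\rm MW}(\varphi)$ satisfies $\varphi \circ g = \varphi$. It therefore fixes $e$, and preserves $\mathcal C$ by $(*)$.

As $B$ is normal and $M_{\eta}$ is geometrically integral, $\varphi_{*}\mathcal O_{M} = \mathcal O_{B}$. Such a morphism is determined by the curves it contracts ([De, Proposition 1.14]), and these are the curves of degree $0$ with respect to $e$. So the classes $e$, $e'$ of two different fibrations are not proportional, and (A) gives $(e, e') \ge 1$.

{\bf (D)} {\it The group ${\rm MW}(\varphi)$ is finitely generated} (cf. [Og4, Section 2]). Indeed, ${\rm Pic}\, M_{\eta}$ is a quotient of the finitely generated group ${\rm Pic}\, M$. For an ample line bundle $L$ on the abelian variety $M_{\eta}$, the map $g \mapsto g^{*}L \otimes L^{-1}$ is a homomorphism ${\rm MW}(\varphi) \to {\rm Pic}\, M_{\eta}$ with finite kernel ([Mu, Section 6]).

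{\bf 3.} Let $\varphi_{1}, \dots, \varphi_{s}$ be pairwise different abelian fibrations of $M$, with classes $e_{1}, \dots, e_{s}$ as in (C). Put $d := \max_{i}\, (h, e_{i}) > 0$, and fix an integer $N \ge 6d$.

\begin{proposition} \label{explicit}
Let $H_{i} < {\rm MW}(\varphi_{i})$ be torsion-free subgroups such that $gh - h \in N \cdot NS(M)$ for all $g \in H_{i}$. Then $\langle H_{1}, \dots, H_{s} \rangle = H_{1} * \cdots * H_{s}$ in ${\rm Bir}\, M$.
\end{proposition}

\begin{proof}
By (C), the group $\langle H_{1}, \dots, H_{s} \rangle$ preserves $\mathcal C$, and $H_{i}$ fixes $v_{i} := 4d\, e_{i}$. We check the conditions of Theorem (\ref{criterion}) for $C = \mathcal C$, using $(*)$ with $e = e_{i}$.

(a) Let $i \neq j$ and $x := v_{i} + v_{j} - 2h$. Since $(e_{i}, e_{j}) \ge 1$,
\begin{align*}
(x, e_{i}) &= 4d\,(e_{i}, e_{j}) - 2(h, e_{i}) \ge 2d > 0,\\
(x, x) &= 32d^{2}(e_{i}, e_{j}) - 16d\,(h, e_{i} + e_{j}) + 4(h, h) \ge 4(h, h) > 0.
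\end{align*}
Hence $x \in \mathcal C$.

(b) Let $g \in H_{i} \setminus \{1\}$, and write $gh - h = Nz$ with $z \in NS(M)$. As $g$ has infinite order, $z \neq 0$ by (B). Since $z$ is orthogonal to $w := h + gh \in \mathcal C$, the integer $(z, z)$ is negative. So
$$(w, w) = 4(h, h) - N^{2}(z, z) > N^{2}.$$
Put $y := w - 2v_{i}$. Using $(gh, e_{i}) = (h, e_{i})$, we get
\begin{align*}
(y, e_{i}) &= 2(h, e_{i}) > 0,\\
(y, y) &= (w, w) - 32d\,(h, e_{i}) > N^{2} - 32d^{2} > 0.
\end{align*}
Hence $y \in \mathcal C$.
\end{proof}

{\bf 4.} Theorem (\ref{main})(1) follows at once. By (D), ${\rm MW}(\varphi_{i})$ has a finite index subgroup $F_{i} \simeq \mathbf Z^{r_{i}}$. Let $H_{i}$ be the stabilizer in $F_{i}$ of the class of $h$ in the finite set $NS(M)/N \cdot NS(M)$. Then $H_{i}$ has finite index, $H_{i} \simeq \mathbf Z^{r_{i}}$, and Proposition (\ref{explicit}) applies. For the last assertion, take $m_{i} := [{\rm MW}(\varphi_{i}) : H_{i}]$ and apply the proposition to the subgroups $\langle g_{i}^{m_{i}} \rangle < H_{i}$. \qed

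\section{Proof of Theorem (1.4)(2)}

We use the example of [Og3]. For an elliptic curve $E$, let $S$ be the Kummer surface of $E \times E$, that is, the K3 surface obtained by minimally resolving $(E \times E)/{\pm 1}$. The linear action of ${\rm SL}(2, \mathbf Z)$ on $E \times E$ induces an action on $S$. If $\gamma$ acts trivially on $S$, then $E \times E = {\rm Ker}(\gamma - 1) \cup {\rm Ker}(\gamma + 1)$, so $\gamma = \pm 1$ by irreducibility. Thus ${\rm PSL}(2, \mathbf Z) < {\rm Aut}\, S$. Let $f_{1}$ and $f_{2}$ be the elements of infinite order given by
$$f_{1}(x, y) = (x, x + y), \qquad f_{2}(x, y) = (x + y, y).$$

The two projections induce fibrations $\varphi_{1}, \varphi_{2} : S \to E/{\pm 1} = \mathbf P^{1}$ with general fiber $E$, and with zero sections coming from $y = 0$ and $x = 0$ respectively. They are different, as $\varphi_{2}$ is not constant on a general fiber of $\varphi_{1}$. The diagonal $x = y$ gives a section of each $\varphi_{i}$, and $f_{i}$ is the translation by it. So $f_{i} \in {\rm MW}(\varphi_{i})$.

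It is classical that these two elementary matrices generate ${\rm PSL}(2, \mathbf Z)$, and that this group is $\mathbf Z/2 * \mathbf Z/3$ ([Se, Chapter I, 4.2]; see also Remark (\ref{modular})). Having torsion, it is not $\langle f_{1} \rangle * \langle f_{2} \rangle$.

Now let $n \ge 2$. The group ${\rm PSL}(2, \mathbf Z)$ acts on the space $V$ of real quadratic forms in $X, Y$ by $\gamma q := q \circ \gamma^{-1}$. It preserves the set $C$ of non-zero positive semi-definite forms. We apply Theorem (\ref{criterion}) with
$$H_{i} := \langle f_{i}^{n} \rangle, \qquad v_{1} := 2X^{2}, \qquad v_{2} := 2Y^{2}, \qquad h := X^{2} + Y^{2}.$$
Here $H_{i}$ fixes $v_{i}$, and $v_{1} + v_{2} - 2h = 0$, which gives (a). A non-trivial element of $H_{1}$ is $g = f_{1}^{-k}$ with $|k| \ge 2$, and
$$h + gh - 2v_{1} = Y^{2} + (Y + kX)^{2} - 2X^{2} = \tfrac{1}{2}(2Y + kX)^{2} + \tfrac{1}{2}(k^{2} - 4)X^{2} \in C.$$
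Exchanging $X$ and $Y$ gives (b) for $H_{2}$. Therefore $\langle f_{1}^{n}, f_{2}^{n} \rangle = \langle f_{1}^{n} \rangle * \langle f_{2}^{n} \rangle$. \qed

\begin{remark} \label{modular}
The classical isomorphism $\langle f_{1}, f_{2} \rangle \simeq \mathbf Z/2 * \mathbf Z/3$ comes from the same summation. The elements
$$\sigma := f_{2}^{-1}f_{1}f_{2}^{-1} : (x, y) \mapsto (-y, x), \qquad \tau := \sigma f_{2} : (x, y) \mapsto (-y, x + y)$$
generate $\langle f_{1}, f_{2} \rangle$ and have orders $2$ and $3$. Take $H_{1} = \langle \sigma \rangle$, $H_{2} = \langle \tau \rangle$, $v_{1} = X^{2} + Y^{2}$, $v_{2} = X^{2} + XY + Y^{2}$ and $h = (v_{1} + v_{2})/2$. The vectors in (b) for $\sigma$, $\tau$, $\tau^{-1}$ are $0$, $X^{2}/2$, $Y^{2}/2$. Any relation involves a letter from $H_{2}$, so the sum in the proof of Theorem (\ref{criterion}) would still lie in $C$.
\end{remark}

\section{Proof of Theorem (1.5)}

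We use two existence results which also underlie the proof in [Og3]. First, there is a K3 surface $S$ of Picard number $20$ with a Jacobian fibration $\varphi$ of Mordell-Weil rank $18$ ([Co]). Second, every K3 surface of Picard number $20$ has two different Jacobian fibrations of positive Mordell-Weil rank ([Og2, Theorem 1.6(1)]).

At least one of these two fibrations of $S$ differs from $\varphi$. By Theorem (\ref{main})(1), the group ${\rm Aut}\, S = {\rm Bir}\, S$ then contains a free product $H * \langle t \rangle$ with $H \simeq \mathbf Z^{18}$ and $t$ of infinite order. A non-empty reduced word in the conjugates $t^{k}Ht^{-k}$ ($1 \le k \le s$) has the form
$$t^{k_{1}}\, g_{1}\, t^{k_{2} - k_{1}}\, g_{2} \cdots t^{k_{m} - k_{m-1}}\, g_{m}\, t^{-k_{m}}, \qquad g_{j} \in H \setminus \{1\}, \quad k_{j} \neq k_{j+1}.$$
This word is reduced in $H * \langle t \rangle$, hence non-trivial. So the $s$ conjugates generate their free product. \qed

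\end{document}
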